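\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\fX}{\mathfrak X}
\newcommand{\E}{\mathrm E}
\renewcommand{\P}{\mathrm P}
\newcommand{\1}{\mathbf 1}
\newcommand{\Dim}{\mathrm{Dim}_{\rm H}}
\newcommand{\lDim}{\underline{\rm Dim}_{\rm H}}
\newcommand{\uM}{\overline{\rm Dim}_{\rm M}}
\newcommand{\lM}{\underline{\rm Dim}_{\rm M}}
\newcommand{\Capa}{\mathrm{Cap}_\beta}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
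\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{OP}{Problem}
\numberwithin{equation}{section}

\title{\bf The range of a transient random walk has equal\\ Hausdorff and Minkowski dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the macroscopic Hausdorff dimension of the range of every transient walk in $\Z^d$ is the growth exponent of its Green function, as conjectured by Georgiou, Khoshnevisan, Kim and Ramos. We also give a Wiener test, free of regularity assumptions, for the dimension of the intersection of the range with an arbitrary set, and we decide the two other conjectures of those authors.
\end{abstract}

\section{Introduction}

Consider a transient random walk $X=\{X_n\}_{n\ge0}$ on $\Z^d$ with $X_0=0$. Write $\cR$ for the set of sites that it visits, and
\[
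g(x):=\sum_{n\ge0}\P\{X_n=x\}
\]
for its Green function. We make no assumption of symmetry, irreducibility or finite moments. Our subject is a question that goes back to Barlow and Taylor \cite[p.\ 145]{BT92}:
\begin{equation}\label{question}
\text{Which index of $X$ is equal to $\Dim(\cR)$?}
\end{equation}
The macroscopic Hausdorff dimension $\Dim$ and its relatives are defined in \S\ref{sec:bg}.

Barlow and Taylor \cite[Corollary 7.9]{BT92} showed that the answer is $\alpha$ when $d\ge2$ and $g(x)\asymp\|x\|^{\alpha-d}$ for some $\alpha\in(0,2]$. Xiao and Zheng \cite{XZ} treated walks among random conductances. For general walks, the strongest result that we know is due to Georgiou, Khoshnevisan, Kim and Ramos \cite{GKKR}.\footnote{Statement numbers in \cite{GKKR} refer to the arXiv version of October 2014.} It involves a family of capacities $c_p$, recalled in \S\ref{sec:perc}, and the index
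\begin{equation}\label{gamma}
\gamma_c:=\limsup_{n\to\infty}\frac{\log_2u_n}{n},\qquad\text{where}\quad u_n:=\sum_{x\in[-2^n,2^n)^d}g(x).
\end{equation}
Equivalently, $\gamma_c$ is the infimum of those $\gamma>0$ for which $\sum_{x\ne0}g(x)\|x\|^{-\gamma}$ converges \cite[Proposition 6.3]{GKKR}.

\begin{proposition}[{\cite[Theorem 6.1 and Corollary 5.2]{GKKR}}]\label{pr:old}
The upper Minkowski dimension $\uM(\cR)$ is a.s.\ $\gamma_c$. If $F\subseteq\Z^d$ is recurrent for $X$, then a.s.
\[
\Dim(\cR\cap F)=-\log_2\inf\Big\{p\in[2^{-d},1]:\ \inf_{G\text{ \rm cofinite}}c_p(F\cap G)>0\Big\}.
\]
\end{proposition}

The last expression was left unevaluated even for $F=\Z^d$, and Conjecture 1 of \cite{GKKR} predicts that its value in that case is $\gamma_c$. Our main result confirms the prediction, and extends it to the a priori smaller lower Hausdorff dimension $\lDim$.

\begin{theorem}\label{th:main}
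For every transient random walk on $\Z^d$,
\[
\lDim(\cR)=\Dim(\cR)=\uM(\cR)=\gamma_c\qquad\text{a.s.}
\]
\end{theorem}

The small-scale analogue of this statement is false. The ordinary Hausdorff dimension of the range of a L\'evy process is a $\liminf$ exponent of its potential measure \cite{Pruitt}, and can be smaller than its upper Minkowski dimension. At large scales, one needs the range to be hard to cover in only infinitely many boxes. We find such boxes at the record times of the sequence $2^{-\theta n}u_n$, where $\theta<\gamma_c$. At a record, the occupation measure is well spread out on all smaller scales at once.

We also improve Proposition \ref{pr:old} for general $F$. Under a condition on $g$ that originates with Lamperti \cite{Lam}, Corollary 5.4 of \cite{GKKR} expresses $\Dim(\cR\cap F)$ through a series of capacities of dyadic shells. We show that this formula is false without Lamperti's condition, but that it holds for all walks and all sets once the shells are suitably thickened. For example, if the steps of $X$ span at least three dimensions, then for every $F\subseteq\Z^d$,
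\begin{equation}\label{wiener3}
\Dim(\cR\cap F)=\inf\Big\{\alpha>0:\ \sum_{j\ge1}c_{2^{-\alpha}}(F\cap\Sigma_j)<\infty\Big\}\qquad\text{a.s.},
\end{equation}
where $\Sigma_j$ is the cubical annulus with radii $2^{2^j}$ and $2^{2^{j+1}}$.

The paper is arranged as follows. Notation and the results that we borrow from \cite{GKKR} are collected in \S\ref{sec:bg}. Theorem \ref{th:main} is proved in \S\ref{sec:main}. In \S\ref{sec:lower} we compute the lower Minkowski dimension of $\cR$, and find that one half of Conjecture 2 of \cite{GKKR} is true and the other half is false. The Wiener test occupies \S\ref{sec:wiener}. In \S\ref{sec:add} we turn to additive walks and prove Conjecture 3 of \cite{GKKR}, together with a criterion for the critical case. In \S\ref{sec:levy} we express the dimension of the range of a L\'evy process through its characteristic exponent, as Problems 1 and 2 of \cite{GKKR} request. What we could not decide is recorded in \S\ref{sec:open}.

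\section{Background material}\label{sec:bg}

The letters $c$ and $C$ denote positive finite constants whose values may change from line to line. For $f:\Z^d\to[0,\infty]$ and $A\subseteq\R^d$ we write $f(A):=\sum_{x\in A\cap\Z^d}f(x)$.

\subsection{Macroscopic dimensions}
Put $\cV_n:=[-2^n,2^n)^d$, $\cS_0:=\cV_0$, and $\cS_n:=\cV_n\setminus\cV_{n-1}$ for $n\ge1$. For $\ell\ge0$, let $\cD_\ell$ be the family of dyadic cubes $2^\ell(j+[0,1)^d)$ with $j\in\Z^d$. If $B\subset\R^d$ is bounded, then $|B|$ denotes the number of cubes of $\cD_0$ that meet $B$; for lattice sets this is the cardinality. For $\alpha>0$ define
\[
H_\alpha(B):=\min\Big\{\sum_i2^{\alpha\ell_i}:\ B\subseteq\bigcup_iQ_i,\ Q_i\in\cD_{\ell_i},\ \ell_i\ge0\Big\},
\qquad
\cN_\alpha(A,\cS_k):=2^{-\alpha(k+1)}H_\alpha(A\cap\cS_k).
\]
The dimensions of Barlow and Taylor \cite{BT89,BT92}, in the notation of \cite{GKKR}, are
\begin{align*}
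\Dim(A)&:=\inf\Big\{\alpha>0:\ \sum_k\cN_\alpha(A,\cS_k)<\infty\Big\},&
\uM(A)&:=\limsup_{n\to\infty}n^{-1}\log_2|A\cap\cV_n|,\\
\lDim(A)&:=\inf\Big\{\alpha>0:\ \lim_k\cN_\alpha(A,\cS_k)=0\Big\},&
\lM(A)&:=\liminf_{n\to\infty}n^{-1}\log_2|A\cap\cV_n|.
\end{align*}

The set function $H_\alpha$ is monotone and subadditive, and
\begin{equation}\label{Hprop}
H_\alpha(B)\le|B|,\qquad H_\alpha(\cV_n)\le2^{d+\alpha n},\qquad H_\alpha(x+B)\le2^dH_\alpha(B).
\end{equation}
A dyadic cube that meets $\cV_n$ without being contained in it intersects $\cV_n$ in a member of $\cD_n$. Hence an optimal cover of a subset of $\cV_n$ consists of distinct cubes inside $\cV_n$. In particular, $\cN_\alpha$ is nonincreasing in $\alpha$. The first bound in \eqref{Hprop} shows that, for nonempty $A$,
\begin{equation}\label{chain}
\lDim(A)\le\Dim(A)\le\uM(A).
\end{equation}

Let us call $A$ \emph{$\alpha$-thin} if $\cN_\alpha(A,\cS_k)\to0$ as $k\to\infty$.

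\begin{lemma}\label{lem:thin}
A set $A$ is $\alpha$-thin if and only if $2^{-\alpha n}H_\alpha(A\cap\cV_n)\to0$. Subsets and translates of $\alpha$-thin sets are $\alpha$-thin.
\end{lemma}

\begin{proof}
The first claim follows from
\[
\cN_\alpha(A,\cS_n)\le2^{-\alpha(n+1)}H_\alpha(A\cap\cV_n)\le\sum_{k=0}^n2^{-\alpha(n-k)}\cN_\alpha(A,\cS_k).
\]
For the second, use \eqref{Hprop} and the inclusion $(x+A)\cap\cV_n\subseteq x+(A\cap\cV_{n+1})$, valid for large $n$.
\end{proof}

We say that a random set $R$ is \emph{regenerative} if there is a filtration $\{\cF_m\}$ with the following properties: $R$ is measurable with respect to $\bigvee_m\cF_m$, and for each $m$ it contains a random translate of a set $R^{(m)}$ that has the law of $R$ and is independent of $\cF_m$. The range of a random walk is regenerative, since one can build $R^{(m)}$ from the increments after time $m$. The same construction works for a L\'evy process, and for a sum of ranges of independent walks.

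\begin{lemma}\label{lem:01}
A regenerative set is $\alpha$-thin with probability zero or one.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:thin}, the event that $R$ is $\alpha$-thin is contained in the event that $R^{(m)}$ is $\alpha$-thin. The two events have the same probability, so they agree up to a null set. The first is therefore independent of every $\cF_m$, and hence of itself.
\end{proof}

\subsection{Fractal percolation and capacity}\label{sec:perc}
Fix $p\in(0,1)$. For each $k\ge0$, retain every cube of $\cD_0\cup\cdots\cup\cD_k$ inside $\cV_k$ with probability $p$. All choices are independent, and a fresh set of choices is made for each $k$. A point $x\in\cS_k$ belongs to $\Pi_p$ if the $k+1$ cubes that contain it were all retained in the $k$th round. Thus $\P\{x\in\Pi_p\}=p^{k+1}$, and the sets $\Pi_p\cap\cS_k$ are independent. We always take $\Pi_p$ independent of the walks under discussion. The intersection of independent copies of $\Pi_p$ and $\Pi_q$ has the law of $\Pi_{pq}$.

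If $x,y\in\cS_k$, let ${\rm d}(x,y)$ be the number of $\ell\in\{0,\ldots,k\}$ such that one cube of $\cD_\ell$ contains both points. For points in different shells put ${\rm d}(x,y):=0$. For finite $K\subset\Z^d$ define
\[
c_p(K):=\Big[\inf_\nu\sum_{x,y}\frac{g(y-x)}{g(y)}\,p^{-{\rm d}(x,y)}\nu(x)\nu(y)\Big]^{-1},
\]
where $\nu$ runs over the probability measures on $\{y\in K:g(y)>0\}$, and $c_p(K):=0$ if there are none. The capacity of an infinite set is the supremum over its finite subsets.

\begin{proposition}[{\cite[Theorems 3.5 and 5.1]{GKKR}}]\label{pr:perc}
Let $A\subseteq\Z^d$ be nonrandom and $p=2^{-\alpha}$ with $\alpha>0$.
\begin{enumerate}
\item[\rm(i)] $A\cap\Pi_p$ is a.s.\ unbounded if $\Dim(A)>\alpha$, and a.s.\ bounded if $\Dim(A)<\alpha$.
\item[\rm(ii)] $\frac12c_p(A)\le\P\{\cR\cap A\cap\Pi_p\ne\varnothing\}\le128\,c_p(A)$.
\end{enumerate}
\end{proposition}

We use this proposition only in \S\ref{sec:wiener} and in the last step of \S\ref{sec:add}.

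\section{The Hausdorff dimension of the range}\label{sec:main}

Theorem \ref{th:main} is a special case of the next statement, which will serve again in \S\ref{sec:add} and \S\ref{sec:levy}.

\begin{proposition}\label{pr:record}
Let $R\ni0$ be a regenerative set, and let $\mu$ be a random measure that vanishes on each cube of $\cD_0$ that misses $R$. Suppose that $u_n:=\E\mu(\cV_n)$ is positive and finite, and that there is a constant $K$ such that
\begin{equation}\label{moments}
\E|R\cap\cV_n|\le Ku_{n+1}
\qquad\text{and}\qquad
\E\sum_{Q\in\cD_\ell,\ Q\subset\cV_n}\mu(Q)^2\le Ku_nu_\ell
\end{equation}
whenever $0\le\ell\le n$. Then a.s.
\[
\lDim(R)=\Dim(R)=\uM(R)=\gamma:=\limsup_{n\to\infty}n^{-1}\log_2u_n.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $\mu:=\sum_{i\ge0}\delta_{X_i}$, so that $u_n$ has the meaning given in \eqref{gamma}. The first part of \eqref{moments} holds because $|\cR\cap\cV_n|\le\mu(\cV_n)$. The difference of two points of a cube of $\cD_\ell$ lies in $\cV_\ell$. Therefore
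\begin{equation}\label{pairs}
\sum_{Q\in\cD_\ell,\ Q\subset\cV_n}\mu(Q)^2\le2\sum_{0\le i\le j}\1\{X_i\in\cV_n\}\,\1\{X_j-X_i\in\cV_\ell\}.
\end{equation}
By the independence of increments, the right side has mean $2u_nu_\ell$. Proposition \ref{pr:record} applies with $K=2$.
\end{proof}

The proof of the proposition starts with a dyadic form of Frostman's energy method; see Daw and Seuret \cite{DS} for a general account of that method at large scales. What matters is the choice of the scales at which it is used.

\begin{proof}[Proof of Proposition \ref{pr:record}]
By Markov's inequality and the Borel--Cantelli lemma, a.s.\ $|R\cap\cV_n|\le n^2u_{n+1}$ for all large $n$. Hence $\uM(R)\le\gamma$. In view of \eqref{chain} and Lemma \ref{lem:01}, it remains to show that if $0<\alpha<\gamma$, then with positive probability $R$ is not $\alpha$-thin.

Define
\[
I_n:=\sum_{\ell=0}^n2^{-\alpha\ell}\sum_{Q\in\cD_\ell,\ Q\subset\cV_n}\mu(Q)^2.
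\]
Let $Q_i\in\cD_{\ell_i}$ form an optimal cover of $R\cap\cV_n$. These cubes are distinct, lie in $\cV_n$, and carry all the mass that $\mu$ puts on $\cV_n$. The Cauchy--Schwarz inequality gives
\[
\mu(\cV_n)\le\sum_i2^{\alpha\ell_i/2}\cdot2^{-\alpha\ell_i/2}\mu(Q_i)\le H_\alpha(R\cap\cV_n)^{1/2}\,I_n^{1/2}.
\]
Take expectations and use the same inequality again to get $u_n^2\le\E H_\alpha(R\cap\cV_n)\cdot\E I_n$. By \eqref{moments},
\begin{equation}\label{content}
\E H_\alpha(R\cap\cV_n)\ge\frac{u_n}{K\sum_{\ell=0}^n2^{-\alpha\ell}u_\ell}\qquad(n\ge0).
\end{equation}

Choose $\theta\in(\alpha,\gamma)$. The sequence $2^{-\theta n}u_n$ is unbounded, so it sets infinitely many records. In other words, there are infinitely many $n$ such that
\[
u_\ell\le2^{-\theta(n-\ell)}u_n\qquad\text{for all }\ell\le n.
\]
For every such $n$,
\[
\sum_{\ell=0}^n2^{-\alpha\ell}u_\ell\le2^{-\alpha n}u_n\sum_{\ell=0}^n2^{-(\theta-\alpha)(n-\ell)}\le\frac{2^{-\alpha n}u_n}{1-2^{\alpha-\theta}}.
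\]
It follows from \eqref{content} that
\[
\limsup_{n\to\infty}\E\big[2^{-\alpha n}H_\alpha(R\cap\cV_n)\big]\ge\frac{1-2^{\alpha-\theta}}{K}>0.
\]
The variables in brackets are bounded by $2^d$. By dominated convergence they cannot tend to zero almost surely, and Lemma \ref{lem:thin} finishes the proof.
\end{proof}

\section{The lower Minkowski dimension}\label{sec:lower}

Conjecture 2 of \cite{GKKR} asserts that $\lDim(\cR)=\lM(\cR)=\liminf_nn^{-1}\log_2u_n$ a.s. The second equality is correct.

\begin{theorem}\label{th:lower}
For every transient random walk on $\Z^d$,
\[
\lM(\cR)=\liminf_{n\to\infty}n^{-1}\log_2u_n\qquad\text{a.s.}
\]
\end{theorem}

\begin{proof}
We claim that, for all $n\ge0$ and $t>0$,
\begin{equation}\label{lowertail}
q:=\P\{|\cR\cap\cV_{n+1}|\le t\}\le\frac{t\,g(0)}{u_n}.
\end{equation}
It is enough to treat integers $t\ge1$. Put $Z:=|\cR\cap\cV_n|$. Since $\P\{x\in\cR\}=g(x)/g(0)$, we have $\E Z=u_n/g(0)$.

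Let $\sigma_i$ be the time at which the walk finds its $i$th distinct site of $\cV_n$, so that $\{\sigma_i<\infty\}=\{Z\ge i\}$. If $Z\ge i+t$, then the walk $\{X_{\sigma_i+m}-X_{\sigma_i}\}_{m\ge0}$ visits at least $t+1$ sites of $\cV_n-X_{\sigma_i}\subseteq\cV_{n+1}$. The strong Markov property yields
\[
\P\{Z\ge i+t\}\le(1-q)\,\P\{Z\ge i\}.
\]
Summation over $i\ge1$ gives $\E Z-t\le(1-q)\E Z$, which is \eqref{lowertail}.

By \eqref{lowertail}, Markov's inequality and the Borel--Cantelli lemma, a.s.
\[
n^{-2}u_{n-1}\le|\cR\cap\cV_n|\le n^2u_n\qquad\text{for all large $n$}.
\]
The theorem follows.
\end{proof}

Theorems \ref{th:main} and \ref{th:lower} show that the first equality in the conjecture holds exactly when $n^{-1}\log_2u_n$ converges. That need not happen.

\begin{example}
Put $a_j:=2^{j!}$. Consider the walk on $\Z$ whose step $\xi$ equals $a_{2j}$ with probability $1/a_{2j-1}$ for each $j\ge1$, and equals $1$ otherwise. For $r=2^n$, the number $u_n$ is the mean of $\tau:=\min\{i:X_i\ge r\}$. Truncating the steps at $r$ does not change $\tau$, and at time $\tau$ the truncated walk lies in $[r,2r)$. Wald's identity gives the classical renewal estimate
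\[
r\le u_n\,\E(\xi\wedge r)\le2r.
\]
If $r=a_{2j}$, then $\E(\xi\wedge r)\ge r/a_{2j-1}$, so $u_n\le2a_{2j-1}=r^{o(1)}$ as $j\to\infty$. If $r=a_{2j+1}$, then $\E(\xi\wedge r)\le a_{2j}+2$, so $u_n\ge r^{1-o(1)}$. Consequently
\[
\lM(\cR)=0\qquad\text{and}\qquad\lDim(\cR)=\Dim(\cR)=1\qquad\text{a.s.},
\]
and Conjecture 2 of \cite{GKKR} is false as stated.
\end{example}

\section{A Wiener test for the dimension}\label{sec:wiener}

Given integers $1\le k_1<k_2<\cdots$, define the thick shells
\[
\Sigma_j:=\cV_{k_{j+1}}\setminus\cV_{k_j}.
\]

\begin{definition}
The sequence $\{k_j\}$ is \emph{lacunary} if $\inf_jk_{j+1}/k_j>1$. It is \emph{admissible} for $X$ if it is lacunary and there is an integer $\kappa\ge1$ such that
\begin{equation}\label{adm}
\sum_{j\ge1}\P\big\{X_n\in\cV_{k_j}\text{ for some }n>2^{k_{j+\kappa}}\big\}<\infty.
\end{equation}
\end{definition}

\begin{theorem}\label{th:wiener}
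Let $\{k_j\}$ be admissible for $X$, and let $F\subseteq\Z^d$ be any nonrandom set. For each $p\in(0,1)$, the set $\cR\cap F\cap\Pi_p$ is a.s.\ unbounded if $\sum_jc_p(F\cap\Sigma_j)=\infty$, and a.s.\ bounded otherwise. Moreover,
\begin{equation}\label{wiener}
\Dim(\cR\cap F)=\inf\Big\{\alpha>0:\ \sum_{j\ge1}c_{2^{-\alpha}}(F\cap\Sigma_j)<\infty\Big\}\qquad\text{a.s.}
\end{equation}
\end{theorem}

Admissibility restricts the shells and not the walk, as the next result shows. The choice $k_j=2^j$ in its second part gives \eqref{wiener3}.

\begin{proposition}\label{pr:adm}
Every transient walk has an admissible sequence. If the support of $X_1$ spans a linear space of dimension at least three, then every lacunary sequence is admissible.
\end{proposition}

\begin{proof}
By transience we can choose $k_{j+1}\ge2k_j$ recursively so that the $j$th term of \eqref{adm}, with $\kappa=1$, is at most $2^{-j}$. This proves the first claim.

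For the second, suppose first that the affine hull of the support does not contain $0$. Then some linear functional equals $1$ on the support, so $\|X_n\|\ge cn$, and all but finitely many terms of \eqref{adm} vanish.

In the remaining case the support contains four affinely independent points. Write the step distribution as a mixture of the uniform law on these points, with weight $\varepsilon>0$, and another law. Condition on which of the first $n$ steps use the uniform law, say $m$ of them, and on the values of the other steps. Then $X_n$ determines a multinomial vector with $m$ trials and four equally likely outcomes, whose atoms are at most $C(m+1)^{-3/2}$. Since $m$ is binomial with parameters $n$ and $\varepsilon$, we obtain $\sup_x\P\{X_n=x\}\le Cn^{-3/2}$. The $j$th term of \eqref{adm} is thus at most $C2^{dk_j-k_{j+\kappa}/2}$. By lacunarity we can choose $\kappa$ so that $k_{j+\kappa}\ge4dk_j$ for all $j$, and the series converges.
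\end{proof}

Lamperti's condition is used in \cite{GKKR} to decouple distant shells. We decouple distant times instead. The tool is the following weak form of the maximal correlation inequality of Dembo, Kagan and Shepp \cite{DKS}. Here $\cF_m:=\sigma(X_0,\ldots,X_m)$.

\begin{lemma}\label{lem:dks}
If $1\le m\le n$ and $h:\Z^d\to[0,1]$, then $\Var\big(\E[h(X_n)\mid\cF_m]\big)\le\lfloor n/m\rfloor^{-1}$.
\end{lemma}

\begin{proof}
Put $W:=h(X_n)-\E h(X_n)$ and $r:=\lfloor n/m\rfloor$. For $1\le i\le r$, let $W_i$ be the conditional expectation of $W$ given the $i$th block of $m$ consecutive steps. The $W_i$ are independent and centered. They are identically distributed because $X_n$ is a symmetric function of the steps. Since $\E[WW_i]=\E W_i^2$, we have $0\le\E(W-\sum_iW_i)^2=\E W^2-r\E W_1^2$. Finally, $\E W^2\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:wiener}]
Write $p=2^{-\alpha}$ and $A_j:=\{\cR\cap F\cap\Pi_p\cap\Sigma_j\ne\varnothing\}$. By Proposition \ref{pr:perc}(ii), the series $\sum_jc_p(F\cap\Sigma_j)$ and $\sum_j\P(A_j)$ converge or diverge together. If they converge, the Borel--Cantelli lemma shows that $\cR\cap F\cap\Pi_p$ is a.s.\ bounded.

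Suppose that they diverge. Put $s_j:=\lceil2^{\alpha k_j/2}\rceil$ and $t_j:=2^{k_{j+1+\kappa}}$, and let
\[
B_j:=\{X_n\in F\cap\Pi_p\cap\Sigma_j\text{ for some }n\in[s_j,t_j]\}.
\]
Before time $s_j$ the walk visits at most $s_j$ sites, and each site of $\Sigma_j$ lies in $\Pi_p$ with probability at most $2^{-\alpha k_j}$. Hence
\[
\P(A_j\setminus B_j)\le s_j2^{-\alpha k_j}+\P\{X_n\in\cV_{k_{j+1}}\text{ for some }n>t_j\}.
\]
The right side is summable by \eqref{adm}, so $\sum_j\P(B_j)=\infty$.

By lacunarity there is an integer $M\ge1$ such that $\alpha k_{j+M}\ge4k_{j+1+\kappa}$ for all $j$. Let $i\ge j+M$; then $s_i\ge t_j^2$. Define $f_j:=\P(B_j\mid X)$. Percolation is independent in $\Sigma_i$ and $\Sigma_j$, so $\Cov(\1_{B_j},\1_{B_i})=\Cov(f_j,f_i)$. The variable $f_j$ is $\cF_{t_j}$-measurable. The variable $f_i$ is a function of $\{X_n\}_{n\ge s_i}$, so $\E[f_i\mid\cF_{s_i}]=h(X_{s_i})$ for some $h:\Z^d\to[0,1]$. Lemma \ref{lem:dks} and the Cauchy--Schwarz inequality now give
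\begin{equation}\label{cov}
\Cov(\1_{B_j},\1_{B_i})=\Cov\big(f_j,\E[h(X_{s_i})\mid\cF_{t_j}]\big)\le\lfloor s_i/t_j\rfloor^{-1/2}\le2s_i^{-1/4}.
\end{equation}

Choose a residue class modulo $M$ along which $\sum_j\P(B_j)$ diverges, and let $T_n$ be the number of $j\le n$ in that class for which $B_j$ occurs. Since $\sum_ii\,s_i^{-1/4}<\infty$, \eqref{cov} implies that $\Var T_n\le\E T_n+C$. By Chebyshev's inequality $\P\{T_n\le\frac12\E T_n\}\to0$. As $T_n$ is nondecreasing, $T_n\to\infty$ a.s. Thus $\cR\cap F\cap\Pi_p$ is a.s.\ unbounded.

To deduce \eqref{wiener}, apply Proposition \ref{pr:perc}(i) to $\cR\cap F$, conditionally on $X$. We find that $\Dim(\cR\cap F)\le\alpha$ a.s.\ if the series converges at $\alpha$, and $\Dim(\cR\cap F)\ge\alpha$ a.s.\ if it diverges. It converges for $\alpha>d$, because $\Pi_p\cap\Z^d$ then has finite expected cardinality.
\end{proof}

The last result of this section shows that the shells cannot be made essentially thinner, and that on the line they must be allowed to depend on the walk. The case $k_j=j$ shows that the formula of \cite[Corollary 5.4]{GKKR} fails without Lamperti's condition, in every dimension.

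\begin{proposition}\label{pr:sharp}
Let $1\le k_1<k_2<\cdots$ be given. Suppose either that $d=1$, or that $d\ge2$ and $k_{j+1}/k_j\to1$. Put $F:=\{x\in\Z^d:x_1<0\}$. There is a transient walk, with steps that span $\R^d$, such that $\cR\cap F$ is a.s.\ finite and yet $\sum_jc_p(F\cap\Sigma_j)=\infty$ for all $p\in(\frac12,1)$.
\end{proposition}

\begin{proof}
For an integer $b\ge1$, let $\mathcal K(b)$ be the set of integers in $(0,3b)$ if $d=1$, and in $(2b,3b)$ if $d\ge2$. Let $N(b)$ be the number of $j$ such that $\Sigma_j\supseteq\cS_k$ for some $k\in\mathcal K(b)$. The hypothesis implies that $N(b)\to\infty$. Choose $b_1<b_2<\cdots$ with $N(b_i)\ge4^i$, and put $r_i:=2^{3b_i}$ and $q_i:=2^{-i-2}$.

Let the first coordinate $Y$ of the walk jump by $-r_i$ with probability $q_i/r_i$ for each $i\ge1$, and by $+1$ otherwise. If $d\ge2$, let the other coordinates form an independent simple random walk on $\Z^{d-1}$. The mean step of $Y$ is at least $\frac12$. Hence $Y_n\to\infty$ and $\cR\cap F$ is finite a.s., and $\theta:=\P\{Y_n\ge0\text{ for all }n\}$ is positive.

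Fix a large $i$ and drop it from $b_i,r_i,q_i$. For $1\le m\le r/2$, let $E_m$ be the event that:
\begin{enumerate}
\item[(a)] $Y_{m-1}\ge0$, and none of the first $m-1$ steps of $Y$ equals $-r$;
\item[(b)] the $m$th step equals $-r$; and
\item[(c)] $Y_{m+4r}-Y_m\ge r$.
\end{enumerate}
These three conditions are independent. The first has probability at least $\theta-q\ge\theta/2$, and the second has probability $q/r$. The third has probability at least $\frac12$, by the law of large numbers. The events $E_m$ are disjoint, so their union has probability at least $\theta q/8$.

On $E_m$ we have $Y_m<-r/2$ and $Y_{m+4r}\ge0$. Because $Y$ moves upward by unit steps, it visits every integer in $[-r/2,0]$ by time $5r$. Independently, with probability at least $\frac12$, the other coordinates stay in $[-r^{2/3},r^{2/3}]$ until that time. So with probability at least $\theta q/16$ the following holds: for every $k\in\mathcal K(b)$, the set $\cR\cap F\cap\cS_k$ contains $2^{k-1}$ points with distinct first coordinates.

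Let $B\subset\cS_k$ be a fixed set of this kind, and put $Z:=|B\cap\Pi_p|$. Then $\E Z=(2p)^{k+1}/4$. If ${\rm d}(x,y)=k+1-\ell$, then $\P\{x,y\in\Pi_p\}=p^{k+1+\ell}$. For given $x\in B$ and $\ell$, there are at most $2^\ell$ such points $y\in B$. Therefore $\E Z^2\le\E Z\sum_{\ell=0}^{k+1}(2p)^\ell$, and
\[
\P\{Z>0\}\ge\frac{(\E Z)^2}{\E Z^2}\ge\frac{2p-1}{8p}.
\]
By Proposition \ref{pr:perc}(ii), at least $4^i$ terms of $\sum_jc_p(F\cap\Sigma_j)$ exceed $cq_i$, where $c$ does not depend on $i$. Since $4^iq_i\to\infty$, the series diverges.
\end{proof}

\section{Additive random walks}\label{sec:add}

Let $X^{(1)},\ldots,X^{(N)}$ be independent walks on $\Z^d$, started at $0$, with Green functions $g_1,\ldots,g_N$. For $\bm n\in\Z_+^N$ put $\fX(\bm n):=X^{(1)}_{n_1}+\cdots+X^{(N)}_{n_N}$. Let $\cR_\fX$ be the range of $\fX$, and let $L(x)$ be the number of $\bm n$ with $\fX(\bm n)=x$. Then $\E L=G:=g_1*\cdots*g_N$.

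For $I\subseteq\{1,\ldots,N\}$, let $G_I$ be the convolution of the $g_i$ with $i\in I$, where $G_\varnothing:=\1_{\{0\}}$. Sort the pairs $(\bm s,\bm t)$ of times according to the set $I=\{i:s_i>t_i\}$ and the value $z=\fX(\bm s\wedge\bm t)$. The independence of increments then gives
\begin{equation}\label{twopt}
\E[L(x)L(y)]\le\sum_I\sum_{z\in\Z^d}G(z)\,G_I(x-z)\,G_{I^c}(y-z).
\end{equation}

Theorem \ref{th:main} has the following multiparameter version.

\begin{theorem}\label{th:addsym}
If the $N$ walks are symmetric and $G(0)<\infty$, then a.s.
\[
\lDim(\cR_\fX)=\Dim(\cR_\fX)=\uM(\cR_\fX)=\limsup_{n\to\infty}n^{-1}\log_2G(\cV_n).
\]
\end{theorem}

Symmetry cannot simply be dropped. If $d=1$, $N=2$ and $X^{(1)}_n=X^{(2)}_n=n$, then the last expression equals $2$.

\begin{proof}
For $\lambda\in(0,1)$, the function $\sum_n\lambda^n\P\{X^{(i)}_n=\cdot\}$ has Fourier transform $(1-\lambda\varphi_i)^{-1}>0$, where $\varphi_i$ is the real characteristic function of a step. Convolve these functions and let $\lambda\uparrow1$ to see that $G$ is positive definite and bounded by $G(0)$.

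For $n\ge1$, the function $h(x):=\prod_j(1-2^{-n}|x_j|)^+$ is positive definite and satisfies $2^{-d}\1_{\cV_{n-1}}\le h\le\1_{\cV_n}$. Since $G*h$ is largest at $0$, we get $G(y+\cV_{n-1})\le2^dG(\cV_n)$ for all $y\in\Z^d$. The cube $\cV_n$ is a union of $2^d$ lattice translates of $\cV_{n-1}$, so
\[
\sup_{y\in\Z^d}G(y+\cV_n)\le4^dG(\cV_n).
\]
This also holds for $n=0$, because $G\le G(0)$. Now \eqref{twopt} implies that
\begin{align*}
\E\sum_{Q\in\cD_\ell,\ Q\subset\cV_n}L(Q)^2
&\le\sum_I\ \sum_{a,b:\ b-a\in\cV_\ell}G_I(a)\,G_{I^c}(b)\,G(\cV_n-a)\\
&\le2^N4^d\,G(\cV_n)\,G(\cV_\ell),
\end{align*}
where the last step uses the symmetry of $G_I$. Also $|\cR_\fX\cap\cV_n|\le L(\cV_n)$. Proposition \ref{pr:record} applies with $\mu=L$.
\end{proof}

Next we ask which sets are recurrent for $\fX$. Write $\langle x\rangle:=1+\|x\|$. For finite $K\subset\Z^d$ and $\beta>0$, let $\Capa(K)$ be the reciprocal of the least value of $\sum_{x,y}\langle x-y\rangle^{-\beta}\nu(x)\nu(y)$ over probability measures $\nu$ on $K$, with $\Capa(\varnothing):=0$.

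\begin{theorem}\label{th:add}
Suppose that $g_i(x)\asymp\langle x\rangle^{\alpha_i-d}$ for $1\le i\le N$, where $\alpha_i>0$ and $\beta:=d-\sum_i\alpha_i>0$. Let $A\subseteq\Z^d$ be nonrandom.
\begin{enumerate}
\item[\rm(i)] $\cR_\fX\cap A$ is a.s.\ unbounded if $\sum_k2^{-\beta k}\Capa(A\cap\cS_k)=\infty$, and a.s.\ bounded otherwise.
\item[\rm(ii)] The series diverges if $\Dim(A)>\beta$, and converges if $\Dim(A)<\beta$.
\item[\rm(iii)] $\Dim(\cR_\fX\cap A)=(\Dim(A)-\beta)^+$ a.s.
\end{enumerate}
\end{theorem}

For identically distributed symmetric walks, (i) and (ii) give Conjecture 3 of \cite{GKKR}. The case $N=1$ of these two parts is due to Lamperti \cite{Lam} and Barlow and Taylor \cite{BT92}. For sums of simple walks, Asselah, Okada, Schapira and Sousi \cite{AOSS} proved a two-point bound like \eqref{twopt2} below, and estimated by $\Capa$ the probability of hitting one distant finite set. Bai, Chen and Peres \cite{BCP} extended that estimate to sums of more general random sets. Our treatment of a single shell follows \cite{AOSS}; what has to be added is the summation over shells and a zero--one law.

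\begin{proof}
We use the standard estimate $\langle\cdot\rangle^{a-d}*\langle\cdot\rangle^{b-d}\asymp\langle\cdot\rangle^{a+b-d}$, valid when $a,b>0$ and $a+b<d$. It gives $G\asymp\langle\cdot\rangle^{-\beta}$, and $G_I\asymp\langle\cdot\rangle^{\alpha_I-d}$ for $I\ne\varnothing$, where $\alpha_I:=\sum_{i\in I}\alpha_i$. We claim that
\begin{equation}\label{twopt2}
\E[L(x)L(y)]\le C\langle x\rangle^{-\beta}\langle x-y\rangle^{-\beta}\qquad\text{whenever }\|x\|\le\|y\|.
\end{equation}
Fix $I$ in \eqref{twopt}. If $\|z\|\ge\|x\|/2$, then $G(z)\le C\langle x\rangle^{-\beta}$, and the other two factors sum over $z$ to at most $C\langle x-y\rangle^{-\beta}$. The terms with $\|z\|<\|x\|/2$ vanish if $I$ or $I^c$ is empty. Otherwise their sum is at most
\[
C\langle x\rangle^{d-\beta}\langle x\rangle^{\alpha_I-d}\langle y\rangle^{\alpha_{I^c}-d}
=C\langle x\rangle^{\alpha_I-\beta}\langle y\rangle^{-\alpha_I-\beta}
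\le C\langle x\rangle^{-\beta}\langle y\rangle^{-\beta}.
\]
Since $\langle x-y\rangle\le2\langle y\rangle$, the claim follows.

\smallskip\noindent\emph{Proof of} (i).
Put $a_k:=\Capa(A\cap\cS_k)$ and $b_k:=2^{-\beta k}a_k$. Shells that miss $A$ can be ignored. For the others, let $\nu_k$ be a probability measure of least energy on $A\cap\cS_k$. The first-order condition for a minimum reads
\begin{equation}\label{equil}
a_k\sum_y\langle x-y\rangle^{-\beta}\nu_k(y)\ge1\quad\text{for all }x\in A\cap\cS_k,\quad\text{with equality if }\nu_k(x)>0.
\end{equation}
Fix $w\in\Z^d$ and define $J_k:=a_k\sum_xL(x-w)\nu_k(x)$. For all large $k$ we have $\langle x-w\rangle\asymp2^k$ on $\cS_k$. Moreover, $\|x-y\|\ge2^{k-2}$ if $x\in\cS_j$, $y\in\cS_k$ and $k\ge j+2$. So \eqref{twopt2} shows that, for all $j,k\ge k_0(w)$ with $|j-k|\ge2$,
\begin{equation}\label{Jmom}
\E J_k\ge cb_k,\qquad\E J_k^2\le Cb_k,\qquad\E[J_jJ_k]\le Cb_jb_k.
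\end{equation}
The constants do not depend on $w$.

Suppose that $\sum_kb_k<\infty$, and take $w=0$. Let $\cF_{\bm n}$ be generated by the first $n_i$ steps of $X^{(i)}$ for $1\le i\le N$. On the event $\{\fX(\bm n)\in A\cap\cS_k\}$, counting only the times after $\bm n$ and using \eqref{equil}, we have
\[
\E[J_k\mid\cF_{\bm n}]\ge a_k\sum_xG(x-\fX(\bm n))\,\nu_k(x)\ge c.
\]
Cairoli's inequality for a product of $N$ independent filtrations \cite[Chapter 1]{Kh} states that $\E\sup_{\bm n}\E[J\mid\cF_{\bm n}]^2\le4^N\E J^2$ for square-integrable $J$. Hence $\P\{\cR_\fX\cap A\cap\cS_k\ne\varnothing\}\le Cb_k$ for large $k$, and $\cR_\fX\cap A$ is a.s.\ bounded.

Now suppose that $\sum_kb_k=\infty$. The series diverges along the even or along the odd integers. Given $m\ge k_0(w)$, choose a finite set $\mathcal K$ of integers $k\ge m$, all of one parity, such that $B:=\sum_{k\in\mathcal K}b_k\ge1$. By \eqref{Jmom} and the Cauchy--Schwarz inequality,
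\[
\P\Big\{\sum_{k\in\mathcal K}J_k>0\Big\}\ge\frac{cB^2}{B+B^2}\ge c_0,
\]
where $c_0>0$ depends on neither $m$ nor $w$. Let $m\to\infty$ to see that, for every $w$, the set $(w+\cR_\fX)\cap A$ is unbounded with probability at least $c_0$.

The range $\cR_\fX$ contains the translate by $\fX(m,\ldots,m)$ of a copy of $\cR_\fX$ that is independent of $\cF_{(m,\ldots,m)}$. Therefore
\[
\P\big(\cR_\fX\cap A\text{ is unbounded}\mid\cF_{(m,\ldots,m)}\big)\ge c_0\qquad\text{for all }m.
\]
By L\'evy's zero--one law, the event has probability one.

\smallskip\noindent\emph{Proof of} (ii).
It suffices to show that, for each $\delta>\beta$,
\begin{equation}\label{capcont}
c\,\cN_\delta(A,\cS_k)\le b_k\le C\,\cN_\beta(A,\cS_k).
\end{equation}
If $Q\in\cD_\ell$ contains an atom of $\nu_k$, then the equality in \eqref{equil} gives $a_k\nu_k(Q)\le C2^{\beta\ell}$. Summing over an optimal cover proves the upper bound.

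For the lower bound we use the dyadic Frostman lemma, which is the max-flow min-cut theorem on the forest of dyadic cubes in $\cV_k$; compare \cite[Theorem 4.2]{BT92}. It provides a measure $\sigma$ on $A\cap\cS_k$, of total mass $H_\delta(A\cap\cS_k)$, such that $\sigma(Q)\le2^{\delta\ell}$ for all $\ell\ge0$ and $Q\in\cD_\ell$. For $x\in\cS_k$,
\[
\sum_y\langle x-y\rangle^{-\beta}\sigma(y)\le C\sum_{\ell=0}^{k+1}2^{(\delta-\beta)\ell}\le C2^{(\delta-\beta)k}.
\]
Normalizing $\sigma$ gives $a_k\ge c2^{(\beta-\delta)k}H_\delta(A\cap\cS_k)$, and \eqref{capcont} follows.

\smallskip\noindent\emph{Proof of} (iii).
We use the replica method of Peres \cite{Peres}. Let $a,b>0$, and let $\Pi$ and $\Pi'$ be independent percolation sets with parameters $2^{-a}$ and $2^{-b}$. Proposition \ref{pr:perc}(i) will be applied to $\Pi\cap\Pi'$, and conditionally to each of $\Pi'$ and $\Pi$.

If $\Dim(A)>a+\beta$, choose $b>\beta$ with $\Dim(A)>a+b$. Then $A\cap\Pi\cap\Pi'$ is a.s.\ unbounded, so $\Dim(A\cap\Pi)\ge b>\beta$ a.s. By (i) and (ii), $\cR_\fX\cap A\cap\Pi$ is a.s.\ unbounded, and so $\Dim(\cR_\fX\cap A)\ge a$ a.s.

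If $\Dim(A)<a+\beta$, choose $b\in(0,\beta)$ with $\Dim(A)<a+b$. The same three steps show that $\Dim(A\cap\Pi)\le b<\beta$, that $\cR_\fX\cap A\cap\Pi$ is bounded, and that $\Dim(\cR_\fX\cap A)\le a$, all a.s. Since $a>0$ is arbitrary, (iii) follows.
\end{proof}

\section{L\'evy processes}\label{sec:levy}

Let $\{y(t)\}_{t\ge0}$ be a transient L\'evy process in $\R^d$, with $y(0)=0$ and $\E e^{iz\cdot y(t)}=e^{-t\Psi(z)}$. Its potential measure is $U:=\int_0^\infty\P\{y(t)\in\cdot\}\,dt$. Define the Chung--Fuchs integral
\[
W(\varepsilon):=\limsup_{\lambda\downarrow0}\int_{[-\varepsilon,\varepsilon]^d}\mathrm{Re}\,\frac1{\lambda+\Psi(z)}\,dz\qquad(\varepsilon>0).
\]
Khoshnevisan and Xiao \cite{KX} computed the upper Minkowski dimension of the range in terms of $U$, and gave a Fourier formula for it that involves $\mathrm{Re}(1/\Psi)$. The new point in the next theorem is the Hausdorff dimension.

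\begin{theorem}\label{th:levy}
With probability one,
\[
\Dim(y(\R_+))=\uM(y(\R_+))=\limsup_{n\to\infty}\frac{\log_2U(\cV_n)}n=d+\limsup_{n\to\infty}\frac{\log_2W(2^{-n})}n.
\]
\end{theorem}

A walk run at the jump times of a rate-one Poisson process keeps its range and its Green function. So the last expression, with $\Psi(z)=1-\E e^{iz\cdot X_1}$, is also a formula for $\gamma_c$.

\begin{proof}
Let $\mu$ be the occupation measure of $y$, and put $u_n:=U(\cV_n)\in(0,\infty)$. The inequality \eqref{pairs}, with integrals in place of sums, gives the second bound in \eqref{moments}. For the first, apply the strong Markov property at the entrance time of $x+[0,1]^d$ to get
\[
\P\{y\text{ visits }x+[0,1]^d\}\cdot U\big((-1,1)^d\big)\le U\big(x+(-1,2)^d\big).
\]
Summation over $x\in\cV_n\cap\Z^d$ yields $\E|y(\R_+)\cap\cV_n|\le Cu_{n+1}$. Proposition \ref{pr:record} now proves the first two equalities.

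For the third, put $\Delta(z):=\prod_j(1-|z_j|)^+$ and
\[
f(x):=\int_{\R^d}\Delta(z)e^{iz\cdot x}\,dz=\prod_{j=1}^d\Big(\frac{\sin(x_j/2)}{x_j/2}\Big)^2.
\]
By the strong Markov property, every closed cube of side $2^{n-1}$ has $U$-measure at most $u_n$. Also $f\ge c$ on $[-1,1]^d$, and $0\le f(x)\le C\prod_j(1+|x_j|)^{-2}$. Tiling $\R^d$ by cubes of side $2^{n-1}$, we conclude that
\begin{equation}\label{fejer}
\int f(2^{-n}x)\,U(dx)\asymp u_n.
\end{equation}

The finite measure $U_\lambda:=\int_0^\infty e^{-\lambda t}\P\{y(t)\in\cdot\}\,dt$ has Fourier transform $(\lambda+\Psi)^{-1}$, whose real part is positive. By Fubini's theorem,
\[
\int f(2^{-n}x)\,U_\lambda(dx)=2^{nd}\int\Delta(2^nz)\,\mathrm{Re}\,\frac1{\lambda+\Psi(z)}\,dz.
\]
As $\lambda\downarrow0$, the left side increases to the integral in \eqref{fejer}. Since $2^{-d}\1_{[-1/2,1/2]^d}\le\Delta\le\1_{[-1,1]^d}$, we obtain
\[
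c\,W(2^{-n-1})\le2^{-nd}u_n\le C\,W(2^{-n}),
\]
and the third equality follows.
\end{proof}

\begin{remark}
One cannot always set $\lambda=0$ in the definition of $W$. For Brownian motion with unit drift on the line, $\mathrm{Re}(1/\Psi(z))=2/(4+z^2)$. The formula would then return $0$, although the range contains a half-line.
\end{remark}

\section{Concluding remarks and open problems}\label{sec:open}

Theorem \ref{th:main} answers \eqref{question} in full. For a general set $F$, our formula for $\Dim(\cR\cap F)$ is still a series of capacities, and one point about its shells is unresolved. By Proposition \ref{pr:adm}, the choice $k_j=2^j$ serves all walks whose steps span three or more dimensions. By Proposition \ref{pr:sharp}, no single choice serves all walks on $\Z$. In the plane, we have proved \eqref{wiener} only for shells that are admissible for the given walk.

\begin{OP}
Does \eqref{wiener} hold with $k_j=2^j$ for every transient walk whose steps span $\R^2$?
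\end{OP}

The record argument of \S\ref{sec:main} requires $\alpha<\gamma_c$, and so it says nothing about the critical exponent itself.

\begin{OP}
Suppose that $\gamma_c>0$. Is there a test, in terms of $\{u_n\}$ alone, for the almost sure divergence of $\sum_k\cN_{\gamma_c}(\cR,\cS_k)$?
\end{OP}

\end{document}
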